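\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\cW{\mathcal W}

\begin{document}

\title[Isomorphisms of Non-commutative Varieties]
{Curvature and the Isomorphism Problem for Non-commutative Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-commutative variety in a polydisc, a matrix ball or the unit ball of an
operator space is bounded by an inequality $\|\delta(Z)\|<1$. The main result
of this paper is that the variety determines $\delta$, up to a M\"obius map and
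redundant summands. When $\delta$ has matrix coefficients, it follows that the
variety has a canonical position in a product of matrix balls, and that every
isomorphism between varieties in this position extends to the ambient balls.

Such rigidity was known for subvarieties of the row ball and for homogeneous
subvarieties of injective operator balls. Here the ball is arbitrary, and the
variety need not be homogeneous or contain a scalar point. The same theorem
classifies proper maps between varieties, in any codimension.

The proof adapts a method of Dym, Helton and McCullough. A curvature is written
in terms of a border vector and a middle matrix, and direct sums are used to
recover the middle matrix.
\end{abstract}

\maketitle

\section{Introduction}

In the classical setting, the curvature of a subvariety of a ball belongs to
the embedding rather than to the variety. The curves $z\mapsto(z,0)$ and
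$z\mapsto(z,z^2)/\sqrt2$ in the unit ball of $\CC^2$ are biholomorphic, but no
automorphism of the ball carries one onto the other.

The isomorphism problem for non-commutative (nc) varieties asks when two of them
are nc biholomorphic, and whether the biholomorphisms come from the ambient
domains. It arose from the classification of algebras of bounded nc functions.
It has been solved for the row ball. For other balls, even the bidisc, the
row ball answer is false as it stands. In this paper we solve the problem for
subvarieties of arbitrary operator balls and nc polynomial polyhedra. Informally,
every isomorphism is a M\"obius map once redundant coordinates are discarded; see
Theorem \ref{thm:main} and Corollary \ref{cor:iso}.

The method comes from Dym, Helton and McCullough \cite{DHM11}, who bound the
degree of an nc polynomial by the signature of the curvature of its zero set.
They write the curvature as a middle matrix flanked by border vectors, as in
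\cite{CHSY03}. They then use direct sums and compactness to find a pair $(X,v)$
at which the border vector is free enough to reveal the signature of the middle
matrix. We apply this plan along similarity orbits, which supply directions
tangent to every nc variety, and we recover the middle matrix itself.

The definitions are in Subsections \ref{ss:defs} and \ref{ss:reps}, earlier work
is discussed in Subsection \ref{ss:prev}, and the results are stated in
Subsections \ref{ss:res1} and \ref{ss:res2}.

\subsection{Some Basic Definitions}\label{ss:defs}
Let $M_n$ denote the complex $n\times n$ matrices. The notation $A\succ0$ means
that $A$ is positive and invertible. On a space $\cH\otimes\CC^n$, we identify
$T\in M_n$ with $I\otimes T$ and $A\in B(\cH)$ with $A\otimes I$.

\subsubsection{Free functions}
An {\bf nc set} is a sequence $\cV$ of sets $\cV(n)\subseteq M_n^g$, not all
empty, which is closed under direct sums. It is {\bf bounded} if each level
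$\cV(n)$ is bounded, and {\bf nontrivial} if some level has at least two points.

Let $\cH,\cK$ be Hilbert spaces. A {\bf free function} $\delta$ on $\cV$ assigns
to each $Z\in\cV(n)$ an operator $\delta(Z)\in B(\cH,\cK)\otimes M_n$, so that
\[
 \delta(Z\oplus Z')=\delta(Z)\oplus\delta(Z'),\qquad
 \delta(TZT^{-1})=T\delta(Z)T^{-1}
\]
whenever $Z$, $Z'$ and $TZT^{-1}$ are in $\cV$. The {\bf entries} of $\delta(Z)$
are the $n^2$ operators in $B(\cH,\cK)$ which compose it. We call $\delta$
{\bf contractive} if $\|\delta(Z)\|<1$ for all $Z\in\cV$. It is a $k\times l$
{\bf matrix function} if $\dim\cK=k$ and $\dim\cH=l$ are finite; zero is allowed.

\subsubsection{Varieties and defining functions}
A free function $\delta$ with $\cH\neq0$ is a {\bf defining function} for $\cV$
if, for all $Z\in\cV$ and all invertible $T$,
\begin{equation}\label{eq:defining}
 TZT^{-1}\in\cV\quad\Longleftrightarrow\quad\|T\delta(Z)T^{-1}\|<1 .
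\end{equation}
An {\bf nc variety} is an nc set which has a defining function. This wide use of
the word covers the following sets.
\begin{enumerate}
\item[(i)] Let $Q$ be a free polynomial with matrix or operator coefficients, and
let $\cG_Q=\{Z:\|Q(Z)\|<1\}$ be its polyhedron \cite{AM15}. A {\bf subvariety} of
$\cG_Q$ is an nc subset which is closed under those similarities that remain in
$\cG_Q$. Every nonempty common zero set of free functions on $\cG_Q$ is a
subvariety, and $Q$ is a defining function for it.
\item[(ii)] If $Q=\sum Q_jx_j$ with linearly independent coefficients, then
$\cG_Q$ is an {\bf operator ball}. If $Q=x^1\oplus\dots\oplus x^s$, where $x^i$ is a
$k_i\times l_i$ matrix of distinct variables, it is a {\bf product of matrix
balls}. The row ball and the polydisc are special cases.
\item[(iii)] If $\Lambda=\sum A_jx_j$ has square coefficients, then the LMI domain
$\{Z:I+\Lambda(Z)+\Lambda(Z)^*\succ0\}$ has the defining function
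$\varphi=\Lambda(I+\Lambda)^{-1}$. Indeed,
$I+\Lambda+\Lambda^*=(I+\Lambda)^*(I-\varphi^*\varphi)(I+\Lambda)$.
\end{enumerate}

A {\bf free map} $F:\cV\to\cW$ is a tuple of scalar free functions with values in
$\cW$. It is an {\bf isomorphism} if it has an inverse which is a free map. No
regularity is required, so nc biholomorphisms are included. It is {\bf proper} if
preimages of compact subsets of each $\cW(n)$ are compact. It is immediate from
\eqref{eq:defining} that if $F$ is an isomorphism and $\delta'$ is a defining
function for $\cW$, then $\delta'\circ F$ is a defining function for $\cV$.

\subsubsection{M\"obius maps and minimality}
Let $J=I_\cH\oplus-I_\cK$. A {\bf M\"obius map} is an invertible operator
\[
 \gamma=\begin{bmatrix}a&b\\c&d\end{bmatrix}:\cH\oplus\cK\to\cH'\oplus\cK'
 \quad\text{with}\quad\gamma^*J'\gamma=J .
\]
Since $a^*a-c^*c=I$ and $aa^*-bb^*=I$, the operator $a$ is invertible and
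$\|a^{-1}b\|<1$. Thus $\gamma$ acts on contractive free functions by
\[
 \gamma\cdot\delta=(c+d\delta)(a+b\delta)^{-1}.
\]
We write $\delta\sim\gamma\cdot\delta$. If $b$ and $c$ are zero, the two functions
are {\bf unitarily equivalent}.

A contractive matrix function with $k+l>0$ is {\bf irreducible} if it is not
M\"obius equivalent to a direct sum of two functions with smaller $k+l$. A
defining function $\delta=\delta^1\oplus\dots\oplus\delta^s$ is {\bf minimal} if
the blocks $\delta^i$ are irreducible matrix functions and no proper subsum is a
defining function. Any matrix defining function yields a minimal one: decompose
it and discard blocks. A subvariety of a product of matrix balls is in
{\bf minimal position} if $x^1\oplus\dots\oplus x^s$ is minimal on it, with blocks
$x^i$.

\subsection{Previous results}\label{ss:prev}
Davidson, Ramsey and Shalit \cite{DRS15} classified multiplier algebras of
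subvarieties of the classical ball, up to completely isometric isomorphism, by
automorphisms of the ball. Salomon, Shalit and Shamovich \cite{SSS18} showed that
for subvarieties of the nc row ball the corresponding invariant is nc
biholomorphism, and they extended biholomorphisms to the ball in the homogeneous
case. Homogeneity was weakened to the existence of a scalar point by Shamovich
\cite{Sh18}, and removed by Belinschi and Shamovich \cite{BS23}.

The closest earlier work is that of Sampat and Shalit \cite{SS25a,SS25b} on
general operator balls. They reduce the classification of the uniformly
continuous function algebras of homogeneous varieties to nc biholomorphism. They
do the same, under mild hypotheses, for weak-$*$ continuous complete isometries
of $H^\infty$. They extend biholomorphisms to the ambient balls for homogeneous,
matrix spanning subvarieties of injective balls, and they show that homogeneity
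cannot be dropped. For recent work on these algebras see also \cite{SSSS26}. To
our knowledge, the biholomorphisms of general subvarieties have not been
described.

For open sets, Helton, Klep and McCullough proved that proper free maps are
injective \cite{HKM11b}. They also proved that a boundary preserving map from a
ball $\cG_Q$, with $Q$ a linear matrix pencil, to a matrix ball is a minimal pencil
plus a contractive summand, provided it fixes $0$ \cite{HKM11a}. Bianalytic maps of
LMI domains are studied in \cite{AHKM18,HKMV20}.

Several other ideas used below are borrowed. Testing a free map on similarity
orbits and on triangular $2\times2$ blocks appears in \cite{HKM11b,SSS20}.
Proposition \ref{prop:norm} is akin to the invariance of the metric in \cite{BV17}.
The passage to a common representation follows the pattern of Arveson's boundary
theory \cite{Ar69} and of the uniqueness of minimal LMIs \cite{HKM13}. None of
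these results is needed in the proofs.

\subsection{Results I: Isomorphisms of varieties and of their algebras}\label{ss:res1}
We begin with two corollaries of the main theorem.

\begin{cor}\label{cor:iso}
\begin{enumerate}
\item[\rm(i)] Every bounded nontrivial nc variety with a matrix defining function
is isomorphic to a subvariety in minimal position in a product of matrix balls.
\item[\rm(ii)] Let $\cV$ and $\cW$ be in minimal position in products of matrix
balls. Every isomorphism $\cV\to\cW$ is the restriction of an isomorphism of the
two products, which permutes the factors and acts on each by a M\"obius map.
\end{enumerate}
\end{cor}

A subvariety of an operator ball is {\bf algebraic} if it is the common zero set,
within the ball, of a family of free polynomials. Let $A(\cV)$ be the closure of
the free polynomials in the supremum norm over $\cV$, with the corresponding
matrix norms.

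\begin{cor}\label{cor:alg}
Let $\cV$ and $\cW$ be algebraic subvarieties of arbitrary operator balls. Every
completely isometric algebra isomorphism $A(\cW)\to A(\cV)$ is composition with an
isomorphism $\cV\to\cW$.

If the varieties are in minimal position in products of matrix balls, then
$A(\cV)$ and $A(\cW)$ are completely isometrically isomorphic if and only if a map
as in Corollary \ref{cor:iso}{\rm(ii)} carries $\cV$ onto $\cW$.
\end{cor}

\subsection{Representations and balanced functions}\label{ss:reps}
With operator coefficients, direct summands must be replaced by representations.
Regard the entries of $\delta(Z)$ as operators on $\cH\oplus\cK$ which vanish on
$\cK$. Let $C^*(\delta)$ be the unital $C^*$-algebra generated by $J$ and all these
entries. Applying a unital $*$-representation $\pi$ of $C^*(\delta)$ entrywise gives
a free function $\delta^\pi$. Its spaces $\cH_\pi,\cK_\pi$ are the eigenspaces of
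$\pi(J)$. Any function unitarily equivalent to some $\delta^\pi$ is a
{\bf representation} of $\delta$. Note that
$\|T\delta^\pi(Z)T^{-1}\|\le\|T\delta(Z)T^{-1}\|$.

A contractive function $\delta$ is {\bf balanced} at $X\in\cV(n)$ if the $n$ diagonal
entries of $\delta(X)(I-\delta(X)^*\delta(X))^{-1}$ sum to zero. For $n=1$ this says
that $\delta(X)=0$. A M\"obius map will balance $\delta$ at any given point, by Lemma
\ref{lem:balance}.

\subsection{Results II}\label{ss:res2}
The main result applies in particular to $\psi=\delta'\circ F$, where $F$ is an
isomorphism and $\delta'$ defines the target.

\begin{theorem}\label{thm:main}
Let $\delta$ be a defining function for $\cV$, and let $\psi$ be a contractive free
function on $\cV$.
\begin{enumerate}
\item[\rm(A)] The function $\psi$ is defining if and only if M\"obius transforms of
$\delta$ and $\psi$ have a common representation which is itself defining.
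\item[\rm(B)] Suppose $\delta$ is minimal and $\psi$ is a matrix function. Then
$\psi$ is defining if and only if
\[
 \psi\sim\begin{bmatrix}\delta&0\\0&\rho\end{bmatrix}
\]
for some contractive matrix function $\rho$.
\item[\rm(C)] If $\delta=\bigoplus_1^s\delta^i$ and $\psi=\bigoplus_1^{s'}\psi^i$ are
both minimal defining functions, then $s=s'$ and, after reordering,
$\psi^i\sim\delta^i$ for every $i$.
\item[\rm(D)] If $\delta$ and $\psi$ are balanced at the same point, then no M\"obius
transforms are needed in {\rm(A)}, and the equivalences in {\rm(B)} and {\rm(C)} are
unitary.
\end{enumerate}
\end{theorem}

By (C), the size $k\times l$ of a minimal defining function depends only on $\cV$.
We call $(l,k)$, which is the signature of $J$, the {\bf signature} of $\cV$. By (D),
an automorphism of $\cV$ which fixes a point of any size acts by unitaries in
minimal coordinates balanced at that point.

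Say that $\delta$ is {\bf exhaustive} if it is continuous and the sets
$\{Z\in\cV(n):\|\delta(Z)\|\le r\}$ are compact for $r<1$. This holds for $Q$ on a
relatively closed subvariety of a bounded polyhedron $\cG_Q$, and for $\varphi$ on a
bounded LMI domain. It passes to minimal defining functions, by (B) and Proposition
\ref{prop:criterion}.

\begin{cor}\label{cor:proper}
Let $\delta$ be an exhaustive defining function for $\cV$, and let $\delta'$ be a
continuous defining function for $\cW$. A continuous free map $F:\cV\to\cW$ is proper
if and only if $\delta'\circ F$ is a defining function for $\cV$.

In particular, if $\delta$ is minimal and $\delta'$ is a matrix function, then $F$ is
proper if and only if $\delta'\circ F\sim\delta\oplus\rho$ for some $\rho$. If $\cV$ has
signature $(l,k)$, then it admits a continuous proper free map into the
$k'\times l'$ matrix ball if and only if $k'\ge k$ and $l'\ge l$.
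\end{cor}

\subsection{Reader's Guide}
Section \ref{sec:ex} contains examples. In Section \ref{sec:curv} we introduce the
curvature operator and show that its norm does not depend on the defining function.
Direct sums turn this equality of norms into an equality of quadratic forms in
Section \ref{sec:sums}. Section \ref{sec:middle} recovers the middle matrix from the
quadratic form. These steps are combined in Section \ref{sec:proof}, and Section
\ref{sec:alg} treats the function algebras. The proofs use only standard facts about
$C^*$-algebras and convex functions.

\section{Examples}\label{sec:ex}

We use here that a defining function of a bounded variety is injective. This is
verified in Subsection \ref{ss:cors}.

\begin{example}[Redundant coordinates]
For $j\ge2$, let $\cV_j=\{(Z,Z^j):\|Z\|<1\}$, a subvariety of the bidisc. These
varieties are all isomorphic to the disc. Comparing degrees of Blaschke products
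shows that no automorphism of the bidisc carries $\cV_2$ onto $\cV_3$. This is the
kind of failure found in \cite{SS25b}. Here $x_1$ alone is a defining function, so
$\cV_j$ is not in minimal position. Corollary \ref{cor:iso} says that redundancy and
reducibility are the only causes of such failures.
\end{example}

\begin{example}[The polydisc]\label{ex:poly}
Let $\cV$ be any nontrivial subvariety of a polydisc. Choose a smallest set $I$ of
coordinates whose direct sum is defining. These coordinates are nonconstant. A
reducible $1\times1$ function is M\"obius equivalent to $0$, hence constant, so
$\bigoplus_{i\in I}x_i$ is minimal. Choose $I'$ in the same way for $\cW$. By Theorem
\ref{thm:main}(C), every isomorphism $F:\cV\to\cW$ satisfies
\[
 F_j=m_j(x_{s(j)})\qquad(j\in I')
\]
for a bijection $s:I'\to I$ and automorphisms $m_j$ of the disc.
\end{example}

\begin{example}[No scalar points]
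For $0<|c|<1$, let $\cV_c$ be the subvariety of the bidisc given by
\[
 x_1^2=x_2^2=0,\qquad x_1x_2+x_2x_1=c .
\]
Its first level is empty. Its second level contains $(aE_{12},bE_{21})$ whenever
$ab=c$ and $|a|,|b|<1$. Diagonal similarities show that neither coordinate alone is
defining. Since the coordinates are nilpotent, the maps $m_j$ of Example
\ref{ex:poly} must fix $0$, so they are rotations. Hence $\cV_c$ and $\cV_{c'}$ are
isomorphic exactly when $|c|=|c'|$.
\end{example}

\begin{example}[The row ball]
Let $F$ be an isomorphism between nontrivial subvarieties of the $1\times g$ ball. A
minimal defining function $\delta$ of the source has at least one row, since it is
injective. By Theorem \ref{thm:main}(B), both $x$ and $F$ are M\"obius equivalent to
$\begin{bmatrix}\delta&0\end{bmatrix}$. So $F$ is the restriction of an automorphism
of the ball. This is the rigidity result of \cite{SSS18,Sh18,BS23}.
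\end{example}

\section{Curvature along Similarity Orbits}\label{sec:curv}

\subsection{The Stein inequality}
Let $\delta$ be a contractive free function. For $Z\in\cV(m)$ and Hermitian
$P\in M_m$, put
\[
 V(Z)=\begin{bmatrix}I\\ \delta(Z)\end{bmatrix},\qquad
 K(Z;P)=V(Z)^*(J\otimes P)V(Z)=P-\delta(Z)^*P\delta(Z).
\]
Also put
\[
 W(Z)=V(Z)\big(I-\delta(Z)^*\delta(Z)\big)^{-1/2},\qquad E(Z)=W(Z)W(Z)^*.
\]
A subscript will name the function when necessary. We have $W^*JW=I$ and, with
$D=(I-\delta^*\delta)^{-1}$,
\begin{equation}\label{eq:E}
 E=VDV^*=\begin{bmatrix}D&D\delta^*\\ \delta D&\delta D\delta^*\end{bmatrix},
 \qquad\delta=E_{21}E_{11}^{-1}.
\end{equation}

\begin{lemma}\label{lem:stein}
\begin{enumerate}
\item[\rm(1)] $\|T\delta(Z)T^{-1}\|<1$ if and only if $K(Z;T^*T)\succ0$.
\item[\rm(2)] If $\cH\ne0$ and $K(Z;P)\succ0$, then $P\succ0$.
\item[\rm(3)] If $\gamma$ is a M\"obius map, then $\gamma\cdot\delta$ is contractive,
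$E_{\gamma\cdot\delta}=\gamma E_\delta\gamma^*$, and $\gamma\cdot\delta$ is defining if
and only if $\delta$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is a congruence by $T$. For (2), fix a unit vector $\xi\in\cH$ and let
$\Phi(P)$ be the compression of $\delta(Z)^*P\delta(Z)$ to $\xi\otimes\CC^m$. Then
$\Phi$ is a positive map on $M_m$ with $\|\Phi(I)\|<1$, and $P-\Phi(P)\succ0$. Hence
$P=\sum_{j\ge0}\Phi^j(P-\Phi(P))\succ0$.

For (3), note that $V_{\gamma\cdot\delta}=\gamma V_\delta(a+b\delta)^{-1}$. Therefore
\[
 K_{\gamma\cdot\delta}(Z;P)
 =\big((a+b\delta(Z))^{-1}\big)^*K_\delta(Z;P)(a+b\delta(Z))^{-1},
\]
and the assertions follow from (1) and $E=VK(Z;I)^{-1}V^*$.
\end{proof}

\subsection{The curvature operator}
Fix a base point $X\in\cV(n)$ from now on. A {\bf test pair} $\tau=(S,H)$ consists of
a point $S\in\cV(m)$, for some $m$, and a matrix $H\in\CC^{n\times m}$. The
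{\bf curvature operator} is the positive operator
\begin{equation}\label{eq:Gamma}
 \Gamma_\delta(S,H)=W(X)^*(J\otimes H)\,E(S)\,(J\otimes H^*)W(X).
\end{equation}
Here $E(S)$ is the {\bf middle matrix} and $(J\otimes H^*)W(X)$ is the
{\bf border vector}.

To explain the name, let
\[
 P_H=\begin{bmatrix}I&H\\H^*&I\end{bmatrix},\qquad C=W(X)^*(J\otimes H)W(S).
\]
Then $\Gamma_\delta(S,H)=CC^*$, and for real $t$,
\begin{equation}\label{eq:block}
 K(X\oplus S;P_{tH})\quad\text{is congruent to}\quad
 \begin{bmatrix}I&tC\\ tC^*&I\end{bmatrix}.
\end{equation}
The Schur complement is $I-t^2\Gamma_\delta(S,H)$. Thus $\Gamma_\delta$ is the second
order term of the defining inequality along the curve
$P_{tH}^{1/2}(X\oplus S)P_{tH}^{-1/2}$.

\begin{proposition}\label{prop:norm}
For each test pair $\tau$, the number $\|\Gamma_\delta(\tau)\|$ is the same for all
defining functions $\delta$ of $\cV$.
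\end{proposition}

\begin{proof}
By \eqref{eq:block} and Lemma \ref{lem:stein}, the inequality
$t^2\|\Gamma_\delta(S,H)\|<1$ holds if and only if $P_{tH}\succ0$ and
$P_{tH}^{1/2}(X\oplus S)P_{tH}^{-1/2}\in\cV$. This condition does not involve $\delta$.
\end{proof}

\subsection{Curvature detects the boundary}
We next prove a converse. The standard basis vectors are denoted by $e_i$.

\begin{lemma}\label{lem:bound}
Let $\delta$ be contractive, with $\cH\ne0$ and $\|\delta(X)\|\le r<1$. For
$S\in\cV(m)$,
\[
 \frac{(1-r)^2}{1-\|\delta(S)\|^2}\le\sum_{i=1}^m\|\Gamma_\delta(S,e_1e_i^*)\|
 \le\frac{4m}{(1-r^2)(1-\|\delta(S)\|^2)} .
\]
\end{lemma}

\begin{proof}
For $H=e_1e_i^*$, the operator $C$ above is
\[
 C_i=(I-\delta(X)^*\delta(X))^{-1/2}\big(H-\delta(X)^*H\delta(S)\big)
 (I-\delta(S)^*\delta(S))^{-1/2}.
\]
This gives the upper bound. Let $v=\sum v_i\otimes e_i$ be a unit vector, write
$\delta(S)v=\sum w_i\otimes e_i$, and put $y=(I-\delta(S)^*\delta(S))^{1/2}v$. Then
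$\|C_iy\|\ge\|v_i\|-r\|w_i\|$. By the triangle inequality in $\ell^2$,
\[
 (1-r)^2\le\sum_i\|C_iy\|^2\le\big(1-\|\delta(S)v\|^2\big)\sum_i\|C_i\|^2 .
\]
Now let $\|\delta(S)v\|$ tend to $\|\delta(S)\|$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $\delta$ be defining, and let $\psi$ be a contractive free function with
$\cH_\psi\ne0$ which is not defining. There are $Z\in\cV$ and a continuous path of
invertible matrices $T_t$, $0\le t\le t_0$, such that $T_tZT_t^{-1}\in\cV$ for $t<t_0$,
\[
 \|T_{t_0}\delta(Z)T_{t_0}^{-1}\|=1,\qquad\text{and}\qquad
 \max_{0\le t\le t_0}\|T_t\psi(Z)T_t^{-1}\|<1 .
\]
\end{lemma}

\begin{proof}
The forward implication in \eqref{eq:defining} holds for every contractive free
function. So there are $Z$ and $T$ with $\|T\psi(Z)T^{-1}\|<1\le\|T\delta(Z)T^{-1}\|$.
Put $T_t=((1-t)I+tT^*T)^{1/2}$. Since $K_\psi(Z;P)$ is linear in $P$, we have
$K_\psi(Z;T_t^2)\succ0$ for $0\le t\le1$. Let $t_0$ be the first $t$ with
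$\|T_t\delta(Z)T_t^{-1}\|=1$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\delta$ be defining, and let $\psi$ be a contractive free function with
$\cH_\psi\ne0$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The function $\psi$ is defining.
\item[\rm(ii)] $\|\Gamma_\psi(\tau)\|=\|\Gamma_\delta(\tau)\|$ for every test pair $\tau$.
\item[\rm(iii)] On every subset of a level $\cV(m)$ where $\sup\|\psi\|<1$, also
$\sup\|\delta\|<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{prop:norm} shows that (i) implies (ii). To get (iii) from (ii), use
the lower bound of Lemma \ref{lem:bound} for $\delta$ and the upper bound for $\psi$.
If (i) fails, then the path in Lemma \ref{lem:exit} violates (iii).
\end{proof}

\section{Direct sums}\label{sec:sums}

The middle matrix respects direct sums. Hence, for $t_i\ge0$,
\begin{equation}\label{eq:additive}
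 \sum_{i=0}^Nt_i\,\Gamma_\delta(S_i,H_i)=
 \Gamma_\delta\Big(\bigoplus_{i=0}^NS_i,\
 \begin{bmatrix}\sqrt{t_0}H_0&\cdots&\sqrt{t_N}H_N\end{bmatrix}\Big).
\end{equation}
The next lemma plays the role of the finite intersection argument in
\cite[Section 4]{DHM11}. We extend $W(Z)$ by zero on $\cK\otimes\CC^m$, so that $W(X)$
and $\Gamma_\delta(\tau)$ belong to $C^*(\delta)\otimes M_n$.

\begin{lemma}\label{lem:states}
Let $\delta$ and $\psi$ be defining functions, and let $\tau_0$ be a test pair. There
are states $\omega$ on $C^*(\delta)\otimes M_n$ and $\omega'$ on $C^*(\psi)\otimes M_n$
such that
\[
 \omega(\Gamma_\delta(\tau))=\omega'(\Gamma_\psi(\tau))\quad\text{for all }\tau,
 \qquad\text{and}\qquad\omega(\Gamma_\delta(\tau_0))=\|\Gamma_\delta(\tau_0)\|.
\]
\end{lemma}

\begin{proof}
Fix further test pairs $\tau_1,\dots,\tau_N$ and a number $\eta>0$. By
\eqref{eq:additive} and Proposition \ref{prop:norm},
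\[
 f(t):=\Big\|\sum_{i=0}^Nt_i\Gamma_\delta(\tau_i)\Big\|
 =\Big\|\sum_{i=0}^Nt_i\Gamma_\psi(\tau_i)\Big\|
\]
on the open positive orthant. The function $f$ is convex, so it is differentiable on
a dense set. Let $t$ be a point of differentiability. Choose states $\omega$ and
$\omega'$ which attain the norms of the two positive operators at $t$.

The linear function $s\mapsto\sum s_i\omega(\Gamma_\delta(\tau_i))$ lies below $f$ and
agrees with it at $t$. So it is the derivative of $f$ at $t$. The same holds for
$\omega'$. Consequently
\[
 \omega(\Gamma_\delta(\tau_i))=\partial_if(t)=\omega'(\Gamma_\psi(\tau_i))
 \qquad(0\le i\le N).
\]
If $t$ is close enough to $(1,0,\dots,0)$, then also
$\omega(\Gamma_\delta(\tau_0))\ge\|\Gamma_\delta(\tau_0)\|-\eta$.

These conditions define a nonempty weak-$*$ closed subset of the product of the two
state spaces. As $\eta$ and $\tau_1,\dots,\tau_N$ vary, the subsets have the finite
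intersection property. Any point of their intersection will do.
\end{proof}

\section{Recovering the Middle Matrix}\label{sec:middle}

\subsection{Balancing}
Let $\bar E$ be the average of the $n$ diagonal entries of $E(X)$. By \eqref{eq:E},
$\delta$ is balanced at $X$ exactly when $\bar E$ commutes with $J$. This property
passes to direct sums, summands and representations.

\begin{lemma}\label{lem:balance}
Every contractive free function is M\"obius equivalent to one which is balanced at $X$.
\end{lemma}

\begin{proof}
Write $\delta$ for $\delta(X)$, and let
\[
 E'=\begin{bmatrix}\delta^*\\I\end{bmatrix}(I-\delta\delta^*)^{-1}
 \begin{bmatrix}\delta&I\end{bmatrix}.
\]
Formula \eqref{eq:E} gives $E(X)-E'=J$. Hence
\[
 2E(X)-J=E(X)+E'\succeq\begin{bmatrix}I&\delta^*\\ \delta&I\end{bmatrix}^2\succ0,
\]
and so $G=2\bar E-J\succ0$. Put
\[
 M=G^{-1/2}JG^{-1/2},\qquad J'=M|M|^{-1},\qquad\gamma=|M|^{-1/2}G^{-1/2}.
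\]
Then $\gamma J\gamma^*=J'$, and therefore $\gamma^*J'\gamma=J$. Thus $\gamma$ is a
M\"obius map, with $\cH'$ and $\cK'$ the eigenspaces of $J'$. Finally,
$\gamma\bar E\gamma^*=\frac12(|M|^{-1}+J')$ commutes with $J'$. Apply Lemma
\ref{lem:stein}(3).
\end{proof}

\subsection{From one quadratic form to a representation}

\begin{proposition}\label{prop:common}
Let $\delta$ and $\psi$ be defining functions which are balanced at $X$, and let
$\tau_0$ be a test pair. Then $\delta$ and $\psi$ have a common representation
$\varepsilon$ with $\|\Gamma_\varepsilon(\tau_0)\|=\|\Gamma_\delta(\tau_0)\|$.
\end{proposition}

\begin{proof}
Take $\omega$ and $\omega'$ from Lemma \ref{lem:states}. By the GNS construction,
$\omega$ is the vector state of a unit vector $v$ in a representation
$\pi\otimes\mathrm{id}$ of $C^*(\delta)\otimes M_n$. Likewise $\omega'$ comes from a unit
vector $v'$ and a representation $\sigma$ of $C^*(\psi)$. In this proof $J,V,W,E$ refer
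to $\delta^\pi$, and primed letters refer to $\psi^\sigma$. Write
\[
 u=JW(X)v=\sum_{a=1}^nu_a\otimes e_a,\qquad
 u'=J'W'(X)v'=\sum_{a=1}^nu'_a\otimes e_a .
\]
Since $W(X)^*JW(X)$ is the projection onto $\cH_\pi\otimes\CC^n$, we have
\begin{equation}\label{eq:u}
 u=JE(X)u,\qquad u'=J'E'(X)u'.
\end{equation}

\emph{Step 1: the border vector is free.}
By \eqref{eq:Gamma}, $\omega(\Gamma_\delta(S,H))=\langle E(S)y,y\rangle$, where
$y=\sum_au_a\otimes H^*e_a$. The vectors $H^*e_1,\dots,H^*e_n$ are arbitrary.
Polarization gives
\begin{equation}\label{eq:first}
 \langle E(S)(u_a\otimes\xi),u_b\otimes\zeta\rangle
 =\langle E'(S)(u'_a\otimes\xi),u'_b\otimes\zeta\rangle
\end{equation}
for all $S\in\cV$, all $a,b$, and all vectors $\xi,\zeta$.

\emph{Step 2: products of entries.}
Let $Y$ be a Hermitian matrix of the same size as $S$, and put $T=(I-tY)^{1/2}$. For
small real $t$, the point $TST^{-1}$ lies in $\cV$. Since $V(TST^{-1})=TV(S)T^{-1}$,
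\begin{align*}
 T^{-1}E(TST^{-1})T^{-1}
 &=V(S)K(S;I-tY)^{-1}V(S)^*\\
 &=\sum_{j\ge0}t^jE(S)\big((J\otimes Y)E(S)\big)^j .
\end{align*}
Apply \eqref{eq:first} at $TST^{-1}$, absorb $T$ into $\xi$ and $\zeta$, and compare
powers of $t$. It follows that \eqref{eq:first} remains true with
$E(S)((J\otimes Y)E(S))^j$ in place of $E(S)$, and the primed expression in place of
$E'(S)$. Both sides are polynomials in the entries of $Y$, so $Y$ may now be any complex
matrix.

Take $S=S_0\oplus\dots\oplus S_j$. Let $Y$ have a matrix unit in each block $(i-1,i)$ and
zeros elsewhere. Let $\zeta$ and $\xi$ be basis vectors in the first and last blocks. We
obtain
\begin{equation}\label{eq:moments}
 \langle h_0Jh_1J\cdots Jh_j\,u_a,u_b\rangle
 =\langle h'_0J'h'_1J'\cdots J'h'_j\,u'_a,u'_b\rangle,
\end{equation}
where $h_i$ is any entry of $E(S_i)$ and $h'_i$ is the corresponding entry of $E'(S_i)$.

\emph{Step 3: removing the indefinite form.}
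Let $r$ denote the family of all operators $Jh$, with $h$ an entry of some $E(S)$, and
define $r'$ similarly. Equation \eqref{eq:moments} says that
\begin{equation}\label{eq:q}
 \langle q(r)u_a,Ju_b\rangle=\langle q(r')u'_a,J'u'_b\rangle
\end{equation}
for every free polynomial $q$ without constant term. By \eqref{eq:u}, it holds for
constants as well.

The operators $R=J\bar E$ and $R'=J'\bar E'$ are the same linear combination of $r$ and
of $r'$. Because $\delta$ is balanced, $R$ is selfadjoint and commutes with $J$. By
\eqref{eq:E}, $R\succeq I$ on $\cH_\pi$ and $R\preceq0$ on $\cK_\pi$. The same is true of
$R'$. Let $\chi$ be a continuous function equal to $1$ on $[1,\infty)$ and to $-1$ on
$(-\infty,0]$. Then $J=\chi(R)$ and $J'=\chi(R')$.

Approximate $\chi$ uniformly by polynomials on an interval containing both spectra. This
extends \eqref{eq:q} to all polynomials in $r$ and $J$. Multiplying such a polynomial by
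$J$, we conclude that
\[
 \langle c\,u_a,u_b\rangle=\langle c'u'_a,u'_b\rangle
\]
whenever $c$ is a word in $J$ and the entries of the $E(S)$, and $c'$ is the
corresponding primed word.

\emph{Step 4: the representation.}
The adjoint of the $(i,j)$ entry of $E(S)$ is its $(j,i)$ entry, and likewise for
$E'(S)$. So the assignment $cu_a\mapsto c'u'_a$ preserves inner products. It extends to a
unitary between the closed spans $\cM$ and $\cM'$ of these vectors. The subspace $\cM$
reduces $J$ and the entries of each $E(S)$, and similarly for $\cM'$. The unitary
intertwines $J$ with $J'$ and $E(S)$ with $E'(S)$.

By the formula $\delta=E_{21}E_{11}^{-1}$, these subspaces reduce $\delta^\pi$ and
$\psi^\sigma$, and the two restrictions are unitarily equivalent. Let $\varepsilon$ be the
restriction of $\delta^\pi$ to $\cM$.

The component of $v$ in $\cH_\pi\otimes\CC^n$ is $v_+=W(X)^*u$. It lies in
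$\cM\otimes\CC^n$ and has norm at most one. Therefore
\[
 \|\Gamma_\delta(\tau_0)\|=\omega(\Gamma_\delta(\tau_0))
 =\langle\Gamma_\varepsilon(\tau_0)v_+,v_+\rangle\le\|\Gamma_\varepsilon(\tau_0)\|.
\]
The reverse inequality holds for every representation.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and related results}\label{sec:proof}

\subsection{Proof of (A)}
Suppose $\psi$ is defining. By Lemmas \ref{lem:balance} and \ref{lem:stein}(3), we may
assume that $\delta$ and $\psi$ are balanced at $X$. Let $\varepsilon$ be the direct sum,
over all test pairs $\tau_0$, of the representations given by Proposition
\ref{prop:common}. It is a common representation of $\delta$ and $\psi$, and
$\|\Gamma_\varepsilon(\tau)\|=\|\Gamma_\delta(\tau)\|$ for all $\tau$. Since
$\|\Gamma_\delta(X,I)\|=1$, we have $\cH_\varepsilon\ne0$. By Proposition
\ref{prop:criterion}, $\varepsilon$ is defining.

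Conversely, suppose a contractive function $\psi$ has a defining representation
$\varepsilon$. If $\|T\psi(Z)T^{-1}\|<1$, then $\|T\varepsilon(Z)T^{-1}\|<1$, and so
$TZT^{-1}\in\cV$. Thus $\psi$ is defining, and so are its M\"obius transforms.
\hfill$\square$

\subsection{Proof of (B)--(D)}
The ``if'' part of (B) follows from the last paragraph. Suppose that $\psi$ is a matrix
defining function and that $\delta=\bigoplus\delta^i$ is minimal. Balance $\psi$, and
balance each $\delta^i$ separately. This preserves minimality and makes $\delta$ balanced.

Each $C^*(\delta^i)$ acts irreducibly, since a proper reducing subspace would split
$\delta^i$ as a direct sum. No two blocks are unitarily equivalent, since one of them
could then be omitted. Every representation of the finite dimensional algebra
$C^*(\delta)$ is therefore a direct sum of copies of the $\delta^i$.

Let $\varepsilon$ be the common defining representation constructed above. The subsum of
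those $\delta^i$ which occur in $\varepsilon$ has the same norms
$\|T\varepsilon(Z)T^{-1}\|$ as $\varepsilon$, so it is defining. By minimality, every
$\delta^i$ occurs. Hence every $\delta^i$ is also an irreducible representation of $\psi$.

Since $C^*(\psi)$ is an algebra of matrices, each of its irreducible representations is
equivalent to its restriction to a reducing subspace. Inequivalent ones act on orthogonal
subspaces. Thus $\psi$ is unitarily equivalent to $\delta\oplus\rho$ for some $\rho$.
Undoing the balancing proves (B).

For (C), balance the blocks $\psi^j$ separately too. Each $\delta^i$ is an irreducible
representation of $\psi$, so it is unitarily equivalent to some $\psi^j$. Distinct indices
$i$ give distinct indices $j$. The matched blocks of $\psi$ form a defining subsum, so they
exhaust $\psi$.

M\"obius maps entered these proofs only to balance the functions. This gives (D).
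\hfill$\square$

\subsection{Proofs of Corollaries \ref{cor:iso} and \ref{cor:proper}}\label{ss:cors}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $\delta$ be a defining function for a bounded variety $\cV$, and suppose
$\delta(Z)=\delta(Z')$. The matrix
$T=\left[\begin{smallmatrix}I&tI\\0&I\end{smallmatrix}\right]$ commutes with
$\delta(Z\oplus Z')$. So
\[
 T(Z\oplus Z')T^{-1}=\begin{bmatrix}Z&t(Z'-Z)\\0&Z'\end{bmatrix}\in\cV
 \qquad\text{for every }t,
\]
and boundedness forces $Z=Z'$. Thus $\delta$ is injective.

Now take $\delta$ minimal. Blocks without rows or without columns could be omitted, because
$\cV$ is nontrivial, so there are none. The blocks of $\delta$ map $\cV$ into a product of
matrix balls. If $T\delta(Z)T^{-1}$ lies in this product, then $TZT^{-1}\in\cV$ and
$T\delta(Z)T^{-1}=\delta(TZT^{-1})$. Hence $\delta(\cV)$ is a subvariety and $\delta^{-1}$ is
a free map. The image is in minimal position because $\delta$ is minimal. This proves (i).

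For (ii), let $F:\cV\to\cW$ be an isomorphism. The coordinate blocks of $\cV$ and the blocks
of $F$ form two minimal defining functions for $\cV$. Apply Theorem \ref{thm:main}(C).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proper}]
Put $\psi=\delta'\circ F$. Suppose $\psi$ is not defining, and take $Z$ and $T_t$ from Lemma
\ref{lem:exit}. The points $T_tF(Z)T_t^{-1}$, $0\le t\le t_0$, form a compact subset of $\cW$.
Its preimage contains $T_tZT_t^{-1}$ for $t<t_0$, and the limit of these points is not in
$\cV$. So $F$ is not proper.

Suppose $\psi$ is defining and $L\subseteq\cW(m)$ is compact. Then $\sup\|\psi\|<1$ on
$F^{-1}(L)$. By Proposition \ref{prop:criterion}, $\sup\|\delta\|<1$ there as well. Thus
$F^{-1}(L)$ is a closed subset of a compact set, and $F$ is proper.

The normal form and the inequalities $k'\ge k$, $l'\ge l$ now follow from Theorem
\ref{thm:main}(B). When these inequalities hold, a minimal defining function padded with
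zeros is a proper map into the $k'\times l'$ ball.
\end{proof}

\section{Function Algebras}\label{sec:alg}

It remains to prove Corollary \ref{cor:alg}. Let $\cV\subseteq\cG_Q$ and
$\cW\subseteq\cG_{Q'}$ be algebraic, and let $\theta:A(\cW)\to A(\cV)$ be a completely
isometric isomorphism. Let $y_1,\dots,y_h$ be the coordinates on $\cW$, and put
$F_j=\theta(y_j)$. Each $F_j$ is a uniform limit of polynomials, so it is a free function.
The tuple $F(Z)$ satisfies the equations of $\cW$. Since $\theta$ is completely isometric,
$\|Q'(F(Z))\|\le1$. The issue is to show that this inequality is strict.

\begin{lemma}\label{lem:max}
For every $Z\in\cV$, $\|Q'(F(Z))\|<1$.
\end{lemma}

\begin{proof}
Suppose $\|Q'(F(X))\|=1$ for some $X\in\cV(n)$. Apply the GNS construction to a norming
state. This gives a representation $\pi$ of the $C^*$-algebra generated by $J$ and the $Q'_j$
with the following property: for $\psi=\sum\pi(Q'_j)\otimes F_j$, there is a unit vector $v$
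with $\|\psi(X)v\|=1$. Write $v=\sum v_a\otimes e_a$ and $\psi(X)v=\sum w_a\otimes e_a$. Choose
$a$ with $v_a\ne0$ and $\|w_a\|\le\|v_a\|$.

Let $Z\in\cV$. For small $H$, the point $P_H^{1/2}(X\oplus Z)P_H^{-1/2}$ lies in $\cV$, so
$K_\psi(X\oplus Z;P_H)\succeq0$. The upper left block of this operator annihilates $v$. Hence
the lower left block does too:
\[
 H^*v=\psi(Z)^*H^*\psi(X)v .
\]
By linearity this holds for all $H$. Taking $H^*=\zeta e_a^*$ gives
$v_a\otimes\zeta=\psi(Z)^*(w_a\otimes\zeta)$ for every $\zeta$. Therefore
\[
 \sum_jc_jF_j(Z)=I,\qquad\text{where}\quad
 c_j=\langle\pi(Q'_j)v_a,w_a\rangle/\|v_a\|^2 .
\]
The numbers $c_j$ do not depend on $Z$, and $\theta$ is injective and unital. So
$\sum c_jY_j=I$ for every $Y\in\cW$. But $\|\sum c_jY_j\|\le\|Q'(Y)\|<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
By Lemma \ref{lem:max}, $F$ maps $\cV$ into $\cW$. The identity $\theta(f)=f\circ F$ holds for
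polynomials, and by continuity for all $f\in A(\cW)$. The same argument applied to
$\theta^{-1}$ gives a free map $\cW\to\cV$, and it is inverse to $F$. If the varieties are in
minimal position, then Corollary \ref{cor:iso}(ii) describes $F$.

Conversely, since $\|a^{-1}b\|<1$, the Neumann series shows that a M\"obius map is a uniform
limit of polynomials on a matrix ball. So composition with a map as in Corollary
\ref{cor:iso}(ii) is a complete isometry of $A(\cW)$ onto $A(\cV)$.
\end{proof}

\begin{remark}
An isomorphism of varieties also induces a completely isometric isomorphism of the algebras
$H^\infty$ of all bounded free functions. Whenever an isomorphism of these algebras is known
to be a composition, as in \cite{SS25b}, Theorem \ref{thm:main} determines its form. We do not
address whether every completely isometric isomorphism of $H^\infty$ algebras is a
composition, nor isomorphisms which are merely bounded.
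\end{remark}

\end{document}
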